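\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}

\title{A short solution of the Oberwolfach problem for large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

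\begin{abstract}
Glock, Joos, Kim, K\"uhn and Osthus solved the Oberwolfach problem for large~$n$ by proving a general theorem on decompositions of $K_n$ into regular spanning graphs. We give a short proof of their theorem. An elementary absorber replaces both Keevash's theorem on designs and the analysis of cycle lengths. The proof also shows that none of the graphs needs to be a $2$-factor.
\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest decomposition problems ask to split the edges of a complete graph into Hamilton cycles and into triangle factors. The first was solved by Walecki. The second, which grew out of Kirkman's schoolgirl problem, was solved by Ray-Chaudhuri and Wilson~\cite{RW} and by Lu. In 1967, Ringel asked a question which contains both.

\begin{problem}[Oberwolfach problem]
Given a $2$-regular graph $F$ of odd order~$n$, can the edges of $K_n$ be partitioned into copies of~$F$?
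\end{problem}

Explicit constructions answer this when all cycles of $F$ have the same length~\cite{ASSW}, when $F$ has two cycles~\cite{Tra}, and for infinitely many~$n$~\cite{BS}. Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO} showed that the answer is positive for all large~$n$. They deduced this, and the corresponding result for the Hamilton--Waterloo problem, from the theorem below.

A graph \emph{decomposes into} a collection $\cH$ of graphs if its edges can be partitioned into one copy of each member of~$\cH$. We write $e(\cH):=\sum_{H\in\cH}e(H)$. An $n$-vertex graph is \emph{$\xi$-separable} if one can delete at most $\xi n$ vertices so that all remaining components have at most $\xi n$ vertices.

\begin{theorem}[{\cite[Theorem~1.3]{GJKKO}}]\label{thm:GJKKO}
For all $\Delta\in\N$ and $\alpha>0$ there are $\xi_0>0$ and $n_0\in\N$ with the following property. Let $n\ge n_0$ and $\xi<\xi_0$. Let $\cF$ consist of at least $\alpha n$ copies of a $2$-regular $n$-vertex graph, and let $\cH$ be a collection of $\xi$-separable regular $n$-vertex graphs of degree at most~$\Delta$. If $e(\cF)+e(\cH)=\binom n2$, then $K_n$ decomposes into $\cF\cup\cH$.
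\end{theorem}

The proof in~\cite{GJKKO} has two parts. An approximate decomposition theorem of Condon, Kim, K\"uhn and Osthus~\cite{CKKO} embeds most of the graphs. To finish exactly, the authors distinguish two cases according to the cycle lengths of the $2$-factor, and reduce each of them to Keevash's general theorem on designs~\cite{Kee}. Keevash and Staden~\cite{KS} gave a second solution, which allows arbitrary lists of $2$-factors and dense typical host graphs. Together with an approximate decomposition theorem, their result also yields Theorem~\ref{thm:GJKKO}. Their proof again treats short and long cycles separately and rests on~\cite{Kee}. Ehard and Joos~\cite{EJ} used~\cite{Kee} to handle regular graphs with many small components. Very recently, Kang, Methuku and Oviedo~\cite{KMO} determined the degree threshold for decompositions into $2$-factors by a long argument based on iterative absorption.

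We keep the approximate step and replace the exact step by a direct construction. It uses no design theorem, no nibble and no iteration, and it never looks at the cycles of the $2$-factor. In fact it applies to any regular graphs of bounded degree, so we obtain the following stronger statement.

\begin{theorem}\label{thm:main}
For every $\Delta\in\N$ there are $\xi>0$ and $n_0\in\N$ with the following property. Let $G$ be a regular graph of order $n\ge n_0$ and degree at least $(1-\xi)n$. Let $\cH$ be a collection of $\xi$-separable regular $n$-vertex graphs of degree at most $\Delta$ with $e(\cH)=e(G)$. Then $G$ decomposes into~$\cH$.
\end{theorem}

For large $n$, every $2$-regular $n$-vertex graph is $\xi$-separable: delete every $\lfloor\xi n\rfloor$th vertex along each cycle longer than $\xi n$. So Theorem~\ref{thm:main}, applied to $\cF\cup\cH$ with $\max\{\Delta,2\}$ in place of $\Delta$, implies Theorem~\ref{thm:GJKKO}. It also implies the version for almost complete host graphs~\cite[Theorem~5.1]{GJKKO}, and it proves the separable case of~\cite[Conjecture~1.4]{GJKKO}.

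Apart from textbook facts, we quote two results: the approximate decomposition theorem of~\cite{CKKO} and the blow-up lemma~\cite{KSS}. Both are also used in~\cite{GJKKO}, and neither is needed for the absorber.

Section~\ref{sec:sketch} outlines the argument and the earlier ideas on which it draws, and Section~\ref{sec:prelim} lists the tools. In Section~\ref{sec:main} we build the absorber and prove Theorem~\ref{thm:main}. Section~\ref{sec:end} discusses the limits of the method.

\section{Proof sketch}\label{sec:sketch}

We reserve a sparse random graph $X$ and an absorber $A$, and decompose almost all of the remaining edges. We cover the leftover with a few more graphs, using some edges of~$X$. The unused part $X'$ of $X$ is not known in advance, but its degrees are, because all our graphs are regular. So it suffices to find $A$ such that $A\cup X'$ has the required decomposition for every $X'\subseteq X$ with these degrees.

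The absorber uses a single operation: permuting some vertices in a copy of a graph gives another copy of that graph. Suppose, for example, that three edge-disjoint $2$-factors contain the paths
\[
aub,\ cvd;\qquad\quad cue,\ avf;\qquad\quad duf,\ evg,
\]
respectively. In their union, both $u$ and $v$ are adjacent to $a,c,d,e,f$. Hence exchanging $u$ and $v$ in all three factors replaces the edges $ub,vg$ by $ug,vb$, and has no other effect on the union. In the same way, boundedly many graphs can be arranged to cover a matching of our choice between two given small sets. We call such a choice of matchings a \emph{crossbar}.

It remains to express the choice of $X'$ through a small number of crossbars, and this problem does not involve the graphs in~$\cH$. We first solve it with multigraphs and with arbitrary small degree-preserving \emph{switches}. Here loops help. Two parallel edges $xy$ have the same degrees as a loop at $x$ and a loop at $y$, so only the parities of the multiplicities matter, and these are easy to adjust. Next we remove loops and parallel edges, by replacing them with paths which are linked through an expander. Finally, we simulate each switch by crossbars.

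Several ingredients have precedents. An absorber for all suitable subgraphs of a sparse reserve graph, and paths which stand in for edges, come from the refined absorption method of Delcourt and Postle~\cite{DP}; see also~\cite{BKLO}. Routing through expanders goes back to Pinsker~\cite{Pin}, and Montgomery~\cite{Mon} brought bounded-degree templates of this kind into absorption. Switches fixed in advance also appear in two recent preprints on resolvability~\cite{Res1,Res2}, in the second together with flows in bounded-degree graphs. Exchanging vertices is a classical device in packing~\cite{SS} and in cycle decompositions~\cite{BHM}. Fan and Lu~\cite{FL} use it to verify integrality conditions for Keevash's theorem. Our way of covering the leftover, one small matching at a time, follows~\cite{GJKKO}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are simple, while multigraphs may have parallel edges and loops. A loop contributes $2$ to the degree of its vertex. Throughout, $V:=[n]=\{1,\dots,n\}$. A \emph{pair} is a possible edge $xy$ on $V$, where $x=y$ is allowed. We write $G(e)$ for the multiplicity of the pair $e$ in~$G$, and we add multigraphs by adding multiplicities. Thus a graph decomposes into $\cH$ if and only if it is a sum of copies of the members of~$\cH$, one for each member. We say that $\cH$ \emph{packs} into $G$ if some subgraph of $G$ decomposes into~$\cH$. Collections may have repeated members.

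The indicator function of a set $I$ is $\one_I$. We write $a\ll b$ if $a>0$ is sufficiently small in terms of~$b$, and constants in a hierarchy are chosen from right to left.

\subsection{Standard tools}

We use Hoeffding's inequality~\cite{Hoe}: a binomial or hypergeometric random variable with $N$ trials deviates from its mean by at least $t$ with probability at most $2\exp(-2t^2/N)$. We also use the Hajnal--Szemer\'edi theorem.

\begin{theorem}[\cite{HS}]\label{thm:HS}
The vertices of a graph with maximum degree less than $m$ can be partitioned into $m$ independent sets whose sizes differ by at most one.
\end{theorem}

The next lemma is a well-known consequence of the existence of expanders.

\begin{lemma}\label{lem:flow}
There is an absolute constant $K$ such that every finite set $T$ is the vertex set of a digraph $D$ with in- and outdegrees at most $K$ and the following property. For all $I,J\subseteq T$ with $|I|=|J|$, there is a spanning subdigraph $P$ of $D$ with $d_P^+-d_P^-=\one_I-\one_J$.
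\end{lemma}

\begin{proof}
Take a graph on $T$ of bounded degree with $e(S,T\sm S)\ge\min\{|S|,|T\sm S|\}$ for all $S\subseteq T$. For large $|T|$ almost every $8$-regular graph will do~\cite{Bol}, and otherwise we use the complete graph. Replace each edge by two opposite arcs to obtain~$D$. For all $S\subseteq T$ we have
\[
|I\cap S|-|J\cap S|=|J\sm S|-|I\sm S|\le\min\{|S|,|T\sm S|\}\le e(S,T\sm S).
\]
So the max-flow min-cut theorem gives an integral flow, with unit capacities, which has supplies $\one_I$ and demands~$\one_J$. Let $P$ be its support.
\end{proof}

\subsection{Embedding and decomposition results}

We begin with two elementary lemmas. The first attaches new vertices to each of many small sets without using any edge twice (compare~\cite{BKLO}).

\begin{lemma}\label{lem:new}
Suppose $1/n\ll\eta\ll1/k$. Let $B$ be a graph on $V$ with $\Delta(B)\le\eta n$. Let $R_1,\dots,R_N\subseteq V$ be non-empty sets of size at most $k$ such that each vertex lies in at most $\eta n$ of them. Then there are $k$-sets $Z_i\subseteq V\sm R_i$ such that
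\begin{enumerate}
\item[(i)] each vertex lies in at most $3k\eta n$ of the sets $Z_i$;
\item[(ii)] $E(B),E_1,\dots,E_N$ are pairwise disjoint, where $E_i$ is the set of edges of $K_n[R_i\cup Z_i]$ which meet~$Z_i$.
\end{enumerate}
\end{lemma}

We call $Z_i$ the \emph{new vertices} and $E_i$ the \emph{private edges} for~$R_i$.

\begin{proof}
Choose the new vertices one at a time, never taking a vertex which has already been chosen at least $2k\eta n$ times. This ensures~(i), and it excludes at most $n/2$ vertices because $N\le\eta n^2$. At any time, $B$ and the private edges determined so far form a graph of maximum degree at most $\eta n+2k(\eta n+3k\eta n)\le9k^2\eta n$. The next vertex of $Z_i$ has to avoid the at most $2k$ vertices already in $R_i\cup Z_i$ and their neighbours in this graph. This excludes fewer than $n/2$ further vertices, so a choice is always available.
\end{proof}

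The second is the packing argument of Sauer and Spencer~\cite{SS}, with some vertices fixed.

\begin{lemma}\label{lem:SS}
Let $n\ge5$ and $r\ge1$. Let $H$ be an $n$-vertex graph with $\Delta(H)\le r$, and let $B$ be a graph on $V$ with $\Delta(B)\le n/(4r)$. If $W\subseteq V(H)$ and $|W|\le n/4$, then every injection $W\to V$ extends to a bijection $V(H)\to V$ which maps no edge of $H$ outside $H[W]$ to an edge of~$B$.
\end{lemma}

\begin{proof}
Call an edge outside $H[W]$ \emph{bad} if it is mapped to an edge of~$B$. Take an extension with as few bad edges as possible, and use it to identify $V(H)$ with~$V$. Suppose that $xy$ is bad, where $x\notin W$. At most $2r\Delta(B)\le n/2$ vertices can be reached from $x$ by a walk consisting of one edge of $H$ and one edge of $B$, in either order. Choose a vertex $z\notin W\cup\{x,y\}$ which cannot be reached in this way. Exchanging the images of $x$ and $z$ repairs $xy$ and creates no new bad edge, a contradiction.
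\end{proof}

We now state the two substantial results that we quote. The first is the blow-up lemma with target sets.

\begin{theorem}[{\cite[Theorem~1 and Remark~13]{KSS}}]\label{thm:blowup}
Suppose $1/m\ll\eps\ll c,1/r$. Let $V_0,\dots,V_r$ be disjoint sets of $m$ vertices in a graph~$R$. For all $i\ne j$, assume that each vertex of $V_i$ has at least $cm$ neighbours in $V_j$, and that $e_R(S,T)\ge c|S||T|$ for all $S\subseteq V_i$ and $T\subseteq V_j$ of size at least $\eps m$. Let $H$ be a graph with $\Delta(H)\le r$ whose vertices are partitioned into independent sets $W_0,\dots,W_r$ of size~$m$. Suppose that at most $\eps m$ vertices $x$ of $H$ are given a target set of size at least $cm$, which lies in $V_i$ if $x\in W_i$. Then $H$ has an embedding into $R$ which maps each $W_i$ onto $V_i$ and each such $x$ into its target set.
\end{theorem}

Call a graph $R$ on $V$ \emph{$(\theta,d)$-dense} if any two vertices have at least $dn$ common neighbours and $e_R(S,T)\ge d|S||T|-\theta n^2$ for all disjoint $S,T\subseteq V$.

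\begin{cor}\label{cor:cover}
Suppose $1/n\ll\theta\ll d,1/r$. Let $R$ be a $(\theta,d)$-dense graph on $V$, and let $M$ be a matching on $V$ with at most $\theta n$ edges. Then every $r$-regular $n$-vertex graph $H$ has a copy $H'$ with $M\subseteq H'\subseteq M\cup R$.
\end{cor}

\begin{proof}
Let $\theta\ll\eps\ll d,1/r$, and write $n-2e(M)=(r+1)m+q$ with $0\le q\le r$. Greedily choose $e(M)$ edges and $q$ vertices of $H$, any two of which are at distance at least~$3$. Let $W$ be the set of the $2e(M)+q$ vertices involved. Map $W$ injectively into $V$ so that the chosen edges go onto~$M$.

By Theorem~\ref{thm:HS}, $V(H)\sm W$ splits into independent sets $W_0,\dots,W_r$ of size~$m$. Split the unused vertices of $V$ at random into sets $V_0,\dots,V_r$ of size~$m$. By Hoeffding's inequality, we may assume that any two vertices of $R$ have at least $dm/2$ common neighbours in each~$V_i$. At most $r|W|\le\eps m$ vertices outside $W$ have a neighbour in $W$, and each has at most two. For such a vertex in $W_i$, take as target set the common neighbourhood in $V_i$ of the images of these neighbours. Theorem~\ref{thm:blowup} with $c=d/2$ completes the embedding.
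\end{proof}

The second is due to Condon, Kim, K\"uhn and Osthus. We need only the special case recorded in~\cite[Theorem~3.5]{GJKKO}.

\begin{theorem}[\cite{CKKO}]\label{thm:approx}
Suppose $1/n\ll\xi\ll\nu,1/\Delta$, where $\Delta\ge2$, and let $1-\frac1{200\Delta}\le d\le1$. Let $G$ be an $n$-vertex graph in which all degrees are $(d\pm\xi)n$. Then every collection $\cH$ of $\xi$-separable $n$-vertex graphs of maximum degree at most $\Delta$ with $e(\cH)\le(1-\nu)e(G)$ packs into~$G$.
\end{theorem}

\section{Main proof}\label{sec:main}

The following lemma provides the absorber. We prove it in Sections~\ref{sec:parity}--\ref{sec:absorber} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:absorb}
Suppose $1/n\ll\gamma\ll\beta\ll1/r$, where $r\in\N$. Let $\cA$ be a collection of $\lceil\beta n\rceil$ graphs, each $r$-regular of order~$n$. Let $X_0\subseteq X$ be graphs on $V$ with $\Delta(X)\le\gamma^2n$. Then there is a graph $A$ on $V$, edge-disjoint from $X$, such that $A+X'$ decomposes into $\cA$ for every $X'\subseteq X$ with $d_{X'}=d_{X_0}$.
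\end{lemma}

Until Section~\ref{sec:proof}, we fix the data of this lemma and call $X'\subseteq X$ \emph{admissible} if $d_{X'}=d_{X_0}$. Constants in $O(\cdot)$ depend only on~$r$. We always apply Lemma~\ref{lem:new} with $k=O(1)$ and $\eta=O(\gamma)$, and we discard new vertices that are not needed.

\begin{defin}
A \emph{switch} is a non-empty set of multigraphs on $V$, called its \emph{states}, which all have the same degree function. Its \emph{vertices} are those of positive degree; switches without vertices are ignored. A \emph{network} is a finite collection of switches, and an \emph{outcome} of the network is a sum of states, one from each switch.

A network is \emph{sparse} if each state has $O(1)$ edges and each vertex belongs to $O(\gamma n)$ switches. A multigraph $Y$ is a \emph{base} of the network if $X'+Y$ is an outcome for every admissible~$X'$. The base is \emph{clean} if $X+Y$ is a simple graph.
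\end{defin}

In a sparse network, each switch has $O(1)$ vertices and hence $O(1)$ states, and every base has maximum degree $O(\gamma n)$.

\subsection{Parities and loops}\label{sec:parity}

\begin{lemma}\label{lem:parity}
There is a sparse network which has a base.
\end{lemma}

\begin{proof}
Let $w:=\lceil\gamma n\rceil$, and define $h\colon V\to[w]$ by $h(x)\equiv x\pmod w$. Let $\cW$ consist of the closed walk $(x,y,h(y),h(x))$ for each edge $xy$ of $X$, and the triangle $(i,j,j+1)$ for all $1\le i<j<w$. The fibres of $h$ have size at most $2/\gamma$, so each vertex lies on $O(\gamma n)$ of these walks. We identify a closed walk $C=(v_1,\dots,v_\ell)$ with the multigraph $v_1v_2+\dots+v_\ell v_1$, which may have loops.

We claim that for each admissible $X'$ there is $\cW'\subseteq\cW$ such that
\begin{equation}\label{eq:parity}
\sum_{C\in\cW'}C(e)\equiv X_0(e)+X'(e)\pmod 2\qquad\text{for every non-loop pair }e.
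\end{equation}
To see this, work modulo $2$ and ignore loops. The graph $X_0\triangle X'$ has even degrees, and adding closed walks preserves this property. Add the walks associated with its edges. These edges cancel, and so do the edges $xh(x)$, because the degrees are even. We are left with a graph on~$[w]$. For $i<j$, an edge between $i$ and $j+1$ can be traded for two shorter edges by adding the triangle $(i,j,j+1)$. Doing so in order of decreasing length uses each triangle at most once and leaves a subgraph of the path $1,2,\dots,w$. Its degrees are even, so it is empty. This proves the claim.

For $C=(v_1,\dots,v_\ell)$, let $C^\circ:=v_1v_1+\dots+v_\ell v_\ell$, and put $m(e):=\sum_{C\in\cW}C(e)$. Our network consists of
\begin{itemize}
\item the switch $\{C,\,C^\circ\}$ for each $C\in\cW$;
\item $2m(e)$ copies of the switch $\{xy+xy,\ xx+yy\}$ for each non-loop pair $e=xy$.
\end{itemize}
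This network is sparse. Given an admissible $X'$, take $\cW'$ as in~\eqref{eq:parity}. Choose the state $C$ if $C\in\cW'$ and the state $C^\circ$ otherwise. For each non-loop pair $e$, choose the state $e+e$ in exactly
\[
m(e)+\frac12\Bigl(X_0(e)+X'(e)-\sum_{C\in\cW'}C(e)\Bigr)
\]
of its switches. This number is an integer by~\eqref{eq:parity}, and it lies between $0$ and $2m(e)$ because $X(e)\le m(e)$. The outcome has the form $X'+Y$, where $Y(e)=X_0(e)+2m(e)$ for every non-loop pair~$e$. So the non-loop part of $Y$ does not depend on~$X'$. Neither does $d_Y$, since all outcomes have the same degrees and so do all admissible graphs. Hence the loops of $Y$ do not depend on $X'$ either, and $Y$ is a base.
\end{proof}

\subsection{Removing loops and parallel edges}\label{sec:wires}

\begin{lemma}\label{lem:clean}
There is a sparse network which has a clean base and whose states are simple graphs.
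\end{lemma}

\begin{proof}
Let $\cN$ be the network from Lemma~\ref{lem:parity}, and let $Y$ be a base of~$\cN$. A \emph{wire of type $xy$} consists of edges $xa,ab,by$, where $a,b$ are distinct vertices outside $\{x,y\}$. (It is a triangle if $x=y$.) Its \emph{positive side} is $xa+by$ and its \emph{negative side} is~$ab$. We also regard each edge $e$ of $X$ as a wire of type $e$, with positive side $e$ and empty negative side. In both cases,
\begin{equation}\label{eq:wire}
\text{passing from the negative to the positive side changes degrees as adding $xy$ does.}
\end{equation}

\emph{Step 1: the wires.}
For each $\cS\in\cN$ and each pair $e$, take as many new wires of type $e$ as the largest multiplicity of $e$ in a state of~$\cS$. We say that $\cS$ \emph{owns} these wires. Let $n_e$ be the total number of wires of type $e$ obtained in this way. Let $T_e$ be the set of these $n_e$ wires, together with $e$ itself if $e\in E(X)$.

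Let $D_e$ be a digraph on $T_e$ as in Lemma~\ref{lem:flow}, and take a further new wire of type $e$ for each of its arcs. We say that $t\in T_e$ \emph{owns} itself and the wires of all arcs entering or leaving~$t$. Thus each new wire has two owners, each edge of $X$ has one, and each owner has $O(1)$ wires.

Every vertex occurs in the types of $O(\gamma n)$ wires. So by Lemma~\ref{lem:new} with $B=X$, we can choose the inner vertices of the new wires so that all wires are edge-disjoint and each vertex lies on $O(\gamma n)$ of them. Let $Y'$ be the sum of the new wires. Then $X+Y'$ is simple.

\smallskip
\emph{Step 2: the switches.}
We define one switch for each owner. Each of its states consists of one side of every wire that it owns.
\begin{itemize}
\item For $\cS\in\cN$, each state $S\in\cS$ gives one new state. For every $e$, it uses the positive sides of the first $S(e)$ wires of type $e$ owned by $\cS$, and the negative sides of the others.
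\item For every $e$, fix a set $J_e\subseteq T_e$ of size $n_e-Y(e)$; this number is non-negative since $X_0+Y$ is an outcome of~$\cN$. The states for $t\in T_e$ are all choices with exactly $d^+_{D_e}(t)+\one_{J_e}(t)$ positive sides.
\end{itemize}
By~\eqref{eq:wire}, these are switches. Their states are simple graphs, and they form a sparse network.

\smallskip
\emph{Step 3: $Y'$ is a base.}
Let $X'$ be admissible. Choose states in $\cN$ with sum $X'+Y$, and use the corresponding new states for the owners $\cS\in\cN$. Fix a pair~$e$. Let $I_e\subseteq T_e$ consist of the new wires whose negative side has just been used, together with $e$ if $e\in E(X')$. Then
\[
|I_e|=n_e-\bigl(X'(e)+Y(e)\bigr)+X'(e)=|J_e|,
\]
so there is $P\subseteq D_e$ with $d^+_P-d^-_P=\one_{I_e}-\one_{J_e}$. Let each $t\in T_e$ take its own positive side if $t\in I_e$, and its own negative side otherwise. For each arc of $D_e$, give the positive side of its wire to the head if the arc lies in $P$, and to the tail otherwise. Give the negative side to the other end. Then $t$ receives
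\[
\one_{I_e}(t)+d^+_{D_e}(t)-d^+_P(t)+d^-_P(t)=d^+_{D_e}(t)+\one_{J_e}(t)
\]
positive sides, so it is in a valid state. Both sides of every new wire are used exactly once, and the edges of $X$ that are used are those of~$X'$. So the outcome is $X'+Y'$.
\end{proof}

\subsection{Crossbars}\label{sec:crossbars}

\begin{defin}
Let $u_1,\dots,u_k$ be distinct vertices, and let $v_1,\dots,v_k$ be vertices outside $\{u_1,\dots,u_k\}$, not necessarily distinct. The \emph{crossbar} $(u_1,\dots,u_k\mid v_1,\dots,v_k)$ is the switch whose states are the graphs $\sum_{i\in[k]}u_{\pi(i)}v_i$, where $\pi$ is a permutation of~$[k]$. We call $k$ its \emph{order}, and we call the two lists its \emph{left} and \emph{right} lists.
\end{defin}

\begin{lemma}\label{lem:crossbar}
There is a sparse network of crossbars which has a clean base.
\end{lemma}

\begin{proof}
Take the network and the clean base $Y$ from Lemma~\ref{lem:clean}. Consider one of its switches $\cS=\{S_1,\dots,S_s\}$, and write $S_i=\sum_{j\in[m]}x_{ij}y_{ij}$. Applying Lemma~\ref{lem:new} to the vertex sets of all switches, with $B=X+Y$, we give $\cS$ new vertices $a_{ij},b_{ij},a_j^*,b_j^*$ for $i\in[s]$ and $j\in[m]$. Let
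\[
Y_\cS:=\sum_{i,j}\bigl(x_{ij}a_{ij}+y_{ij}b_{ij}+a_{ij}b_{ij}+a_{ij}a_j^*+b_{ij}b_j^*\bigr).
\]
This is a simple graph consisting of private edges for~$\cS$. Replace $\cS$ by the following crossbars.
\begin{enumerate}
\item[(1)] The crossbar $(x_{ij},b_{ij}\mid y_{ij},a_{ij})$, for each $i\in[s]$ and $j\in[m]$.
\item[(2)] One crossbar with all $a_{ij}$ and $b_{ij}$ on the left. On the right, each vertex $x$ of $\cS$ appears $d_{S_1}(x)$ times, and each $a_j^*$ and each $b_j^*$ appears $s-1$ times.
\item[(3)] One crossbar with all $a_{ij}$ and $b_j^*$ on the left, and all $b_{ij}$ and $a_j^*$ on the right.
\end{enumerate}
Given $i_0\in[s]$, choose their states by taking the following edges for all $i$ and~$j$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & i=i_0 & i\ne i_0\\ \hline
(1) & x_{ij}y_{ij}+a_{ij}b_{ij} & x_{ij}a_{ij}+y_{ij}b_{ij}\\
(2) & x_{ij}a_{ij}+y_{ij}b_{ij} & a_{ij}a_j^*+b_{ij}b_j^*\\
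(3) & a_{ij}a_j^*+b_{ij}b_j^* & a_{ij}b_{ij}
\end{array}
\]
These are valid states; for~(2) we use that $d_{S_{i_0}}=d_{S_1}$. Their sum is $S_{i_0}+Y_\cS$. Hence $Y+\sum_\cS Y_\cS$ is a clean base of the new network, which is sparse by Lemma~\ref{lem:new}(i).
\end{proof}

\subsection{The absorber}\label{sec:absorber}

We now build the crossbars into copies of the graphs in~$\cA$.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Take the network and the clean base $Y$ from Lemma~\ref{lem:crossbar}. Let $p=O(1)$ be a prime which exceeds $r$ and the order of every crossbar. Using Lemma~\ref{lem:new} with $B=X+Y$, give each crossbar a set of $rp-1$ new vertices. The \emph{region} of a crossbar consists of its vertices and its new vertices.

\smallskip
\emph{Step 1: neighbourhoods.}
Consider a crossbar $(u_1,\dots,u_k\mid v_1,\dots,v_k)$ with set $Z$ of new vertices. Label these as $z_{\ell,a}$, where $(\ell,a)\in([r]\times\Z_p)\sm\{(1,0)\}$. For $i\in[k]$ and $j\in\Z_p$, let
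\[
N_{ij}:=\{z_{\ell,\,j+\ell i}:\ell\in[r]\},\qquad\text{where $z_{1,0}$ stands for $v_i$.}
\]
The labels of $N_{ij}$ lie on the line in $\Z_p^2$ with slope $i$ and intercept~$j$. Since $k,r<p$, we obtain the following.
\begin{enumerate}
\item[(a)] For fixed $i$, the sets $N_{ij}$ partition $Z\cup\{v_i\}$.
\item[(b)] For fixed $j$, the sets $N_{ij}$ are pairwise disjoint.
\item[(c)] No two vertices lie together in more than one of the sets $N_{ij}$.
\end{enumerate}
Indeed, the lines of slope $i$ partition the plane, two lines with intercept $j$ meet only at $\ell=0$, and two points determine a line. Possible coincidences among the $v_i$ do not affect this, as each $v_i$ has the label $(1,0)$.

\smallskip
\emph{Step 2: embedding $\cA$.}
There are $O(\gamma n^2)$ regions, and each meets $O(\gamma n)$ others. By Theorem~\ref{thm:HS}, we can split the crossbars into $\lfloor|\cA|/p\rfloor$ classes, each of size $O(\gamma n/\beta)\le\beta n$, so that the regions within each class are disjoint. Assign to each class its own $p$ graphs from $\cA$, indexed by~$\Z_p$.

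We embed the graphs $H\in\cA$ one after another. Suppose that $H$ is the graph with index $j$ assigned to some class. For each crossbar in this class and each of its left vertices $u_i$, choose a \emph{centre} $h_i\in V(H)$. Only $O(\beta n)$ centres are needed, so we can greedily keep them at pairwise distance at least~$4$ in~$H$. Map $h_i$ to $u_i$, and map $N_H(h_i)$ bijectively onto~$N_{ij}$. By~(b) and the disjointness of the regions, this defines an injection on a set $W$ of $O(\beta n)\le n/4$ vertices. Each edge of $H[W]$ is incident with a centre or lies inside the neighbourhood of one centre. If $H$ is assigned to no class, let $W:=\emptyset$.

Now let $B$ be the union of $X+Y$, the private edges of all crossbars, and the copies embedded so far. Then $\Delta(B)\le O(\gamma n)+r|\cA|\le n/(4r)$. By Lemma~\ref{lem:SS}, our injection extends to a bijection $V(H)\to V$ under which the edges outside $H[W]$ avoid~$B$.

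\smallskip
\emph{Step 3: permuting the centres.}
Choose any state $\sum_iu_{\pi(i)}v_i$ for each crossbar. In all $p$ graphs assigned to its class, change the image of $h_i$ from $u_i$ to $u_{\pi(i)}$, for each $i\in[k]$. All maps remain bijections, so we still have a copy of every member of~$\cA$. By~(a), the edges at the centres belonging to this crossbar now sum to
\[
\sum_{i\in[k]}u_{\pi(i)}v_i+\sum_{i\in[k]}\sum_{z\in Z}u_iz.
\]
The second term does not depend on $\pi$, and edges that are not incident with a centre do not move. So the sum of all copies equals the chosen outcome plus a fixed multigraph~$A'$.

There are three kinds of edges in $A'$: the edges $u_iz$, edges inside the sets $N_{ij}$, and the images of edges outside the graphs $H[W]$. Those of the first two kinds are private edges of their crossbars, and they are distinct by~(c) and Lemma~\ref{lem:new}(ii). By the choice of $B$, those of the third kind are distinct, are not private, and avoid $X+Y$. Hence $X+Y+A'$ is simple. Let $A:=Y+A'$. If $X'$ is admissible, then $X'+Y$ is an outcome, and so $A+X'=(X'+Y)+A'$ decomposes into~$\cA$.
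\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
We may assume that $\Delta\ge2$, that $V(G)=V$, and that no member of $\cH$ is edgeless. Choose constants with
\[
1/n\ll\xi\ll\eps\ll\mu\ll\theta\ll\delta\ll\gamma\ll\beta\ll1/\Delta.
\]
The degrees of the graphs in $\cH$ sum to the degree of~$G$. So for some $r\in[\Delta]$, at least $n/(2\Delta^2)$ of them are $r$-regular. Partition $\cH$ into $\cA,\cB,\cC$, where $\cA$ and $\cC$ consist of $\lceil\beta n\rceil$ and $\lceil\mu n\rceil$ graphs of degree $r$, respectively. Let $b$ be the sum of the degrees of the graphs in~$\cB$. Then $G$ has degree $r|\cA|+b+r|\cC|$.

\smallskip
\emph{Step 1: the reserve and the absorber.}
Independently place each edge of $G$ in $X_1$ with probability $r\mu-\eps$, in $X_0$ with probability $\delta-(r\mu-\eps)$, and otherwise in neither. Let $X:=X_0+X_1$. By Hoeffding's inequality and a union bound, we can fix a choice in which $X$ is $(\theta/2,\delta^2/2)$-dense, $\Delta(X)\le2\delta n$, and all degrees of $X_1$ are $(r\mu-\eps\pm2\xi)n$.

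Apply Lemma~\ref{lem:absorb} to $\cA$ and $X_0$, with the union of $X$ and the complement of $G$ in place of~$X$. We obtain $A\subseteq G-X$ such that $A+X'$ decomposes into $\cA$ whenever $X'\subseteq X$ and $d_{X'}=d_{X_0}$. In particular, $A+X_0$ is $r|\cA|$-regular.

\smallskip
\emph{Step 2: the approximate decomposition.}
Let $G':=G-A-X$. Every vertex $v$ satisfies
\[
d_{G'}(v)=b+r|\cC|-d_{X_1}(v)=b+(\eps\pm3\xi)n=(1-r\beta-r\mu+\eps\pm5\xi)n.
\]
In particular, $e(G')-e(\cB)\ge\eps n^2/4\ge\eps e(G')/2$. By Theorem~\ref{thm:approx}, with $\eps/2$ and $5\xi$ in place of $\nu$ and $\xi$, the collection $\cB$ packs into~$G'$. The uncovered edges of $G'$ form a graph $L$ with $\Delta(L)\le2\eps n$.

\smallskip
\emph{Step 3: covering the leftover.}
By Theorem~\ref{thm:HS}, applied to the line graph of $L$, we can split $L$ into $|\cC|$ matchings, each with at most $\eps n/\mu+1\le\theta n$ edges. Using Corollary~\ref{cor:cover}, extend these matchings in turn to copies of the graphs in $\cC$, each time adding only unused edges of~$X$. This is possible because at most $r|\cC|\le\theta n/2$ edges are ever used at a vertex, so the unused part of $X$ remains $(\theta,\delta^2/4)$-dense.

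\smallskip
\emph{Step 4: absorption.}
The edges of $G$ not covered by the copies of the graphs in $\cB\cup\cC$ form a graph $A+X'$ with $X'\subseteq X$. This graph is $r|\cA|$-regular, and so is $A+X_0$. Hence $d_{X'}=d_{X_0}$, and $A+X'$ decomposes into~$\cA$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Conjecture~1.4 of~\cite{GJKKO} asserts that Theorem~\ref{thm:main} holds for $G=K_n$ without separability. We used separability only to apply Theorem~\ref{thm:approx}. So the conjecture would follow from a version of that theorem for all graphs of bounded degree, even with $1/(200\Delta)$ replaced by any positive function of~$\Delta$. The packing theorems in~\cite{EJ,KKOT} do allow such graphs. However, they need a host graph which is quasirandom with an error much smaller than the density of the leftover, and we have not shown that $G'$ has this property.

Our construction needs an almost complete host graph, so it does not recover the results of~\cite{KS,KMO} for sparser hosts. The constants in Lemma~\ref{lem:absorb} could be made explicit, but we obtain no useful bound on $n_0$, since the proof of Theorem~\ref{thm:approx} relies on the regularity lemma.

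\end{document}
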